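\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}

\title{The hypercube has linear altitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is proved that every ordering of the edges of the $d$-dimensional
hypercube admits an increasing path of length at least $cd$, for an
absolute constant $c>0$. This is best possible apart from the value of
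$c$, and answers the question whether the altitude of the hypercube is
linear in its dimension. The best previous bound was $d/\log_2 d$.
More generally, every edge-ordered subgraph of a hypercube whose
average degree is a large constant times $t$ contains an increasing
copy of every rooted tree with $t$ edges. The proof adapts the
telescoping over random prefixes from the recent proof of the
Erd\H os--S\'os theorem for Eulerian digraphs.
\end{abstract}
\maketitle

\section{AI Declaration Statement}

The results, proofs and text of this paper were produced by an AI
system (Claude), which was asked to apply the main idea of Mubayi and
Verstra\"ete~\cite{MV} to another open problem. The proofs have not
been refereed or formally verified.

\section{Introduction}

In an \emph{edge-ordered graph} the edges carry distinct positive
integers, which we call their \emph{times}. A walk is
\emph{increasing} if the times increase along it, and its length is
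its number of edges. The \emph{altitude} $f(G)$ of a graph $G$ is the
largest $t$ such that every edge-ordering of $G$ has an increasing
path of length $t$. The study of this parameter goes back to Chv\'atal
and Koml\'os~\cite{CK}. Graham and Kleitman~\cite{GK} showed that
average degree $d$ always gives an increasing \emph{walk} of length at
least $d$, so the whole difficulty lies in avoiding repeated vertices.
For paths, R\"odl~\cite{Rodl} proved $f(G)\ge(1-o(1))\sqrt d$.
Milans~\cite{Milans} improved this for dense graphs, and Buci\'c, Kwan,
Pokrovskiy, Sudakov, Tran and Wagner~\cite{BKPSTW} obtained
\begin{equation}\label{eq:BKPSTW}
 f(G)\ge d/2^{O(\sqrt{\log d\,\log\log n})}
\end{equation}
for graphs on $n$ vertices. In the other direction, listing the classes
of a proper edge-colouring one after another shows that
$f(G)\le\chi'(G)$.

\bigskip

The hypercube $Q_d$ has vertex set $\{0,1\}^d$, two vertices being
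adjacent if they differ in one coordinate, the \emph{direction} of the
edge. It is too sparse for~\eqref{eq:BKPSTW} to be useful. The problem
of determining its altitude is attributed in~\cite{Kul} to Milans and
West. De Silva, Molla, Pfender, Retter and Tait~\cite{DMPRT} proved
\[
 \frac{d}{\log_2d}\le f(Q_d)\le d\qquad(d\ge2)
\]
and conjectured that the upper bound is the truth. Kulamarva~\cite{Kul}
recently disproved this conjecture by showing that
$f(Q_d)\le\lceil3d/4\rceil$, and asked whether its order of magnitude
is nevertheless correct.

\begin{question}[\cite{Kul}]\label{q:cube}
Is $f(Q_d)=\Theta(d)$, or is $f(Q_d)=o(d)$?
\end{question}

The logarithm in the lower bound has a concrete source. A linear bound
is known when sets of about $d$ vertices span only $O(d)$
edges~\cite[Proposition~5.1]{BKPSTW}, whereas a subcube of that size
spans on the order of $d\log d$ edges. We show that these denser spots
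cost only a constant factor.

\begin{theorem}\label{thm:cube}
There is an absolute constant $c>0$ such that $f(Q_d)\ge cd$ for all
$d\ge1$.
\end{theorem}

Only one property of the cube is used. Call a proper edge-colouring a
\emph{cut colouring} if no cycle contains exactly one edge of some
colour. The directions form a cut colouring of $Q_d$, and hence of each
of its subgraphs. A copy of a rooted tree is \emph{increasing} if every
path starting at the root is increasing. Theorem~\ref{thm:cube} is a
special case of the following statement of Erd\H os--S\'os type.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ with the following property. Let $G$
be an edge-ordered graph with $n$ vertices and $m$ edges that admits a
cut colouring, and let $t\ge1$. If
\[
 m>Ktn,
\]
then $G$ contains an increasing copy of every rooted tree with $t$
edges.
\end{theorem}

The dependence on $t$ is optimal: $Q_{t-1}$ has $m=(t-1)n/2$, and when
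ordered by direction it has no increasing path of length $t$. For paths
we can also keep the vertices well apart.

\begin{theorem}\label{thm:induced}
There is an absolute constant $K'$ such that, if $G$ is as in
Theorem~\ref{thm:main} and $m>K'tn$, then $G$ has an increasing path
$v_0v_1\cdots v_t$ with
\[
 \operatorname{dist}_G(v_i,v_j)\ge|i-j|^{1/4}\qquad\text{for all }i,j.
\]
In particular, this path is induced.
\end{theorem}

The idea behind the main step comes from the proof of the
Erd\H os--S\'os conjecture by GPT-6 Astra (see~\cite[Appendix~B.4]{AB}
and~\cite{RS}), in the form it takes for directed paths in the paper of
Mubayi and Verstra\"ete~\cite[Section~3]{MV}. There a monotone function
is evaluated on the prefixes of a random ordering of the vertices. One
vertex may change the function greatly, but the changes telescope, so
on average they are small. We apply this to a random ordering of the
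\emph{colours}. Our other ingredients also have precedents. Reserving
the latest edges at each vertex is R\"odl's idea~\cite{Rodl}, developed
further in~\cite{Milans,BKPSTW}. Cut colourings are a special case of
Babai's colourings with no lonely colour~\cite{Babai}. Certifying that
a tree embeds in a cube by the colours on its paths goes back to Havel
and Mor\'avek~\cite{HM}, and the certificate we use is an edge version
of centred colourings~\cite{NOdM}.

\section{Short proof of a square-root bound}\label{sec:short}

From here to the end of Section~\ref{sec:trees}, $G$ is a fixed
edge-ordered graph with vertex set $V$, $|V|=n\ge1$, and a fixed proper
edge-colouring. We say explicitly when this is assumed to be a cut
colouring. The time of an edge $e$ is $\omega(e)$. A colour is
\emph{unique} on a walk if exactly one step of the walk has that
colour.

\begin{lemma}\label{lem:unique}
In a cut colouring, the ends of a walk with $q$ unique colours are at
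distance at least $q$.
\end{lemma}

\begin{proof}
A closed walk has no unique colour. Indeed, if the step $uv$ had one,
the rest of the walk would contain a $v$--$u$ path avoiding that
colour, and this path together with $uv$ would be a forbidden cycle.
Hence any path joining the ends of the given walk uses each of the $q$
colours.
\end{proof}

The next lemma is R\"odl's argument, with colours in place of vertices.

\begin{lemma}\label{lem:rainbow}
Let $H\subseteq E(G)$ and $r\ge1$. For all but at most $r^2n$ edges
$e\in H$, each end of $e$ starts an increasing walk in $H$ of length
$r$ whose edges have distinct colours and are all later than $e$.
\end{lemma}

\begin{proof}
Put $H_r=H$. For $s=r,r-1,\ldots,1$, let every vertex mark its $s$
latest edges in $H_s$, or all of them if there are fewer, and let
$H_{s-1}$ consist of the unmarked edges of $H_s$. Then
$|H\setminus H_0|\le r^2n$. If $g\in H_{s-1}$ is incident with $w$,
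then $w$ marked exactly $s$ edges of $H_s$. These are later than $g$
and have $s$ different colours.

Start at either end of an edge $e\in H_0$. Suppose that $s-1$ steps
have been taken and that the last of them, or $e$ if $s=1$, lies in
$H_{s-1}$. One of the $s$ edges of $H_s$ marked by the current vertex
has a colour not used in the first $s-1$ steps. Take it as step $s$.
\end{proof}

Together the two lemmas give $f(Q_d)\ge r$ whenever $r^2<d/2$. We use
Lemma~\ref{lem:rainbow} again in the proof of
Theorem~\ref{thm:induced}.

\section{The proof framework for trees}

Distinct colours are far more than is needed. By
Lemma~\ref{lem:unique}, a walk is a path as soon as each of its
nontrivial subwalks has one unique colour. Two walks with this property
can be joined through an edge whose colour occurs on neither, and the
result has the property again. We therefore reserve a small random set
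of colours, find the two halves without them, and join the halves by a
reserved edge.

As in Section~\ref{sec:short}, the walk is prepared from its far end,
and its cost is the number of edges that are too late to precede it.
For a linear bound, the cost of the whole must be almost the sum of the
costs of the halves. Omitting the reserved colours is cheap. The
joining edge is the problem: the edges that can precede the second half
depend on which colours were reserved, so the reserved edges need not
be a fair sample of them.

To deal with this, we remove the colours block by block in a random
order. The set of usable edges only shrinks, so the changes telescope,
and some block changes it very little. This block is a fair sample of
the edges that were usable just before its removal, and therefore
nearly a fair sample of those usable just after. It supplies the
joining edge.

\section{Two inequalities for random sets of colours}

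A \emph{cutoff} is a function $\tau:V\to\{0,1,2,\ldots\}\cup\{\infty\}$.
An edge $uv$ is \emph{below} $\tau$ if
$\omega(uv)<\min\{\tau(u),\tau(v)\}$. For $H\subseteq E(G)$, write
\[
 H[\tau]=\{e\in H:e\text{ is below }\tau\},\qquad
 L(H,\tau)=H\setminus H[\tau].
\]
Minima of cutoffs and inequalities between them are pointwise. Note
that
\begin{equation}\label{eq:min}
 L(H,\min\{\tau,\sigma\})=L(H,\tau)\cup L(H,\sigma).
\end{equation}
For a set $S$ of colours, $H_S$ is the set of edges of $H$ with colour
in $S$, and $H-S=H\setminus H_S$.

\begin{lemma}[Sampling]\label{lem:sample}
Fix $H\subseteq E(G)$ and $0<p\le1$. Let $S$ contain each colour
occurring in $H$ independently with probability $p$. There are
nonnegative random variables $Y,Z$ with $\E Y\le n$ and $\E Z\le n$
such that, simultaneously for all cutoffs $\tau$, the set
$R=L(H,\tau)$ satisfies
\begin{align}
 |R_S|&\le4p|R|+Y,\label{eq:upper}\\
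 p|R|&\le4|R_S|+2Z.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
List the edges of $H$ at a vertex $v$ from latest to earliest, and let
$s_\ell$ count the edges with colour in $S$ among the first $\ell$.
Since the colouring is proper, $s_\ell$ is the $\ell$th partial sum of
a sequence of independent Bernoulli variables with mean $p$. Put
\[
 Y_v=\max_{\ell\ge0}\,(s_\ell-2p\ell),\qquad
 Z_v=\max_{\ell\ge0}\,(p\ell/2-s_\ell).
\]
The inequalities $1+p(\mathrm e-1)\le\mathrm e^{2p}$ and
$1-p(1-1/\mathrm e)\le\mathrm e^{-p/2}$ show that
$\exp(s_\ell-2p\ell)$ and $\exp(p\ell/2-s_\ell)$ are nonnegative
supermartingales starting at $1$. By the maximal inequality, each of
$Y_v,Z_v$ exceeds $x\ge0$ with probability at most $\mathrm e^{-x}$.
So each has expectation at most $1$. Let $Y=\sum_vY_v$ and
$Z=\sum_vZ_v$.

Given $\tau$, let $R(v)$ be the set of edges $e\in H$ at $v$ with
$\omega(e)\ge\tau(v)$. This is an initial segment of the list at $v$.
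The sets $R(v)$ have union $R$, and each edge lies in at most two of
them. Therefore
\[
 |R_S|\le\sum_v|R(v)_S|\le2p\sum_v|R(v)|+Y\le4p|R|+Y
\]
and
\[
 p|R|\le p\sum_v|R(v)|\le2\sum_v|R(v)_S|+2Z\le4|R_S|+2Z.\qedhere
\]
\end{proof}

Since the inequalities hold for all cutoffs at once, they may be
applied to cutoffs that depend on $S$.

\section{Rules and the prefix argument}

\begin{definition}
A \emph{rule} $\gamma$ assigns a cutoff $\gamma(H)$ to each
$H\subseteq E(G)$. It is \emph{monotone} if $H\subseteq H'$ implies
$\gamma(H)\le\gamma(H')$. Its \emph{loss} is
\[
 \max_{H\subseteq E(G)}\frac{|L(H,\gamma(H))|}{n}.
\]
\end{definition}

In our applications, $\gamma(H)(v)$ is the latest time at which some
structure can be started from $v$ inside $H$. The next lemma chains
three rules so that the middle one has colours of its own.

\begin{lemma}[Separating colours]\label{lem:prefix}
Let $\alpha,\beta,\gamma$ be rules with losses at most $a,b,c$,
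respectively, where $b\ge1$ and $\gamma$ is monotone. Let $B\ge8$ be an
integer. For every $H\subseteq E(G)$ there are sets of colours
$S\subseteq P$ such that the cutoffs
\begin{equation}\label{eq:three}
 \tau=\gamma(H-P),\qquad
 \sigma=\beta\bigl(H_S[\tau]\bigr),\qquad
 \rho=\alpha\bigl((H-P)[\sigma]\bigr)
\end{equation}
satisfy
\begin{equation}\label{eq:prefix}
 \bigl|L(H,\min\{\tau,\sigma,\rho\})\bigr|
 \le\bigl(\mathrm e^{40/B}(a+c)+22B^2b\bigr)n.
\end{equation}
\end{lemma}

\begin{proof}
Order the colours at random by giving them independent uniform labels
in $(0,1]$. For $0\le i\le B$, let $P_i$ be the prefix consisting of
the colours with label at most $i/B^2$, and put
\[
 \tau_i=\gamma(H-P_i),\qquad A_i=H[\tau_i].
\]
As $\gamma$ is monotone, $A_0\supseteq A_1\supseteq\cdots\supseteq A_B$.
The set $P_B$ contains each colour independently with probability
$1/B$. By~\eqref{eq:upper} there is a random variable $Y$ with
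$\E Y\le n$ such that every cutoff $\theta$ satisfies
\begin{equation}\label{eq:restore}
 \Bigl(1-\frac4B\Bigr)|L(H,\theta)|\le|L(H-P_B,\theta)|+Y.
\end{equation}

\medskip\noindent
\textbf{Telescoping.}
We have $|L(H-P_B,\tau_B)|\le cn$, so~\eqref{eq:restore} gives
\[
 \sum_{i=1}^B\E|A_{i-1}\setminus A_i|
 =\E|A_0\setminus A_B|\le\E|L(H,\tau_B)|\le2(c+1)n.
\]
Fix an index $i\in\{1,\ldots,B\}$, not depending on the labels, with
\begin{equation}\label{eq:quiet}
 \E|A_{i-1}\setminus A_i|\le\frac{2(c+1)n}{B}.
\end{equation}
Set $P=P_i$ and $S=P_i\setminus P_{i-1}$, and define
$\tau,\sigma,\rho$ by~\eqref{eq:three}. Thus $\tau=\tau_i$.

\medskip\noindent
\textbf{The middle rule.}
Condition on the set $P_{i-1}$. This determines the edge set
$F=A_{i-1}-P_{i-1}$. Each colour outside $P_{i-1}$ then belongs to $S$
independently with probability
\[
 p=\frac1{B^2-i+1}\ge\frac1{B^2}.
\]
Apply Lemma~\ref{lem:sample} to $F$ and $S$ under this conditioning,
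obtaining random variables $Y',Z'$. Their conditional expectations, and
hence their expectations, are at most $n$. Consider
\[
 D=L(F,\tau)\subseteq A_{i-1}\setminus A_i,\qquad
 R=L(F,\min\{\tau,\sigma\}).
\]
An edge of $R_S$ either lies in $D_S$, or is below $\tau$ but not below
$\sigma$. Edges of the second kind lie in $L(H_S[\tau],\sigma)$, so
there are at most $bn$ of them. By~\eqref{eq:upper},
\[
 |R_S|\le|D_S|+bn\le4p|D|+Y'+bn.
\]
Inserting this in~\eqref{eq:lower} yields
\[
 |R|\le16|D|+\frac{4Y'+4bn+2Z'}{p}.
\]
The factor $p$ has cancelled in the first term. By~\eqref{eq:quiet},
\begin{equation}\label{eq:middle}
 \E|R|\le\Bigl(\frac{32(c+1)}{B}+B^2(4b+6)\Bigr)n.
\end{equation}

\medskip\noindent
\textbf{Adding the losses.}
Let $\theta=\min\{\tau,\sigma,\rho\}$ and $e\in L(H-P_B,\theta)$. In
particular, $e\in H-P$. If $e$ is not below $\tau$, it is one of the at
most $cn$ edges of $L(H-P,\tau)$. If $e$ is below $\tau$ but not below
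$\sigma$, then $e\in A_i-P\subseteq F$, and so $e\in R$. If $e$ is
below both, it is one of the at most $an$ edges of
$L((H-P)[\sigma],\rho)$. Hence
\[
 |L(H-P_B,\theta)|\le(a+c)n+|R|.
\]
Now~\eqref{eq:restore} and~\eqref{eq:middle}, with $B\ge8$ and $b\ge1$,
give
\begin{align*}
 \Bigl(1-\frac4B\Bigr)\frac{\E|L(H,\theta)|}{n}
 &\le a+c+\frac{32(c+1)}B+B^2(4b+6)+1\\
 &\le\Bigl(1+\frac{32}B\Bigr)(a+c)+11B^2b.
\end{align*}
Since $(1-4/B)^{-1}\le1+8/B\le2$, inequality~\eqref{eq:prefix} holds in
expectation. It therefore holds for some choice of the labels.
\end{proof}

\section{Gluing trees and the main inequality}\label{sec:trees}

\begin{definition}
A homomorphism from a rooted tree $T$ to $G$ is \emph{good} if
\begin{enumerate}
\item every path of $T$ starting at the root is mapped to an increasing
walk, and
\item every path of $T$ with at least one edge is mapped to a walk with
a unique colour.
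\end{enumerate}
Its \emph{starting time} is the least time of an edge in its image, or
$\infty$ if $T$ is a single vertex. Let $\gamma_T(H)(v)$ be the largest
starting time of a good homomorphism that maps the root to $v$ and all
edges into $H$, or $0$ if there is none. This defines a monotone rule
$\gamma_T$, whose loss we denote by $\lambda(T)$.
\end{definition}

The one-vertex tree has $\lambda=0$.

\begin{lemma}[Gluing along a star]\label{lem:glue}
Let $T_0,T_1,\ldots,T_r$ be disjoint rooted trees, with $r\ge1$. Form
$T$ by joining a vertex $x$ of $T_0$ to the roots of $T_1,\ldots,T_r$,
and root it at the root of $T_0$. Then, for every integer $B\ge8$,
\[
 \lambda(T)\le\mathrm e^{40/B}\sum_{k=0}^r\lambda(T_k)+22B^2r.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\gamma_{T_0}$ and $\gamma=\min_{1\le k\le r}\gamma_{T_k}$.
The rule $\gamma$ is monotone, and by~\eqref{eq:min} its loss is at
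most $\sum_{k\ge1}\lambda(T_k)$. Let $\beta(H)(v)$ be the time of the
$r$th latest edge of $H$ at $v$, or $0$ if there are fewer than $r$
such edges. The loss of $\beta$ is at most $r$. Given $H$, take
$S,P,\tau,\sigma,\rho$ from Lemma~\ref{lem:prefix}, and put
$\theta=\min\{\tau,\sigma,\rho\}$. It suffices to show that
$\gamma_T(H)\ge\theta$.

Suppose that $\theta(v)>0$. There is a good homomorphism of $T_0$ into
$(H-P)[\sigma]$ that maps the root to $v$ and has starting time
$\rho(v)$. Let $y$ be the image of $x$. If $x$ is the root, then $y=v$
and $\sigma(y)\ge\theta(v)$. Otherwise the edge from $x$ to its parent
is mapped to an edge $g$ below $\sigma$, and
$\sigma(y)>\omega(g)\ge\theta(v)$. In either case $\sigma(y)>0$,so there are distinct edges $yz_1,\ldots,yz_r\in H_S[\tau]$ with times
at least $\sigma(y)$. For each $k\ge1$ we have
$\tau(z_k)>\omega(yz_k)$. Thus $T_k$ has a good homomorphism into $H-P$
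that maps its root to $z_k$ and starts later than $yz_k$.

Together these maps form a homomorphism of $T$ into $H$ that satisfies
condition~(1) and has starting time at least $\theta(v)$. The edges
$yz_k$ have distinct colours, all in $P$, and every other edge of $T$
receives a colour outside $P$. So a path of $T$ that uses one of the
$r$ new edges has a unique colour. Any other path lies in one $T_k$ and
satisfies condition~(2) already.
\end{proof}

\begin{theorem}[Linear loss]\label{thm:loss}
There is an absolute constant $K$ such that $\lambda(T)\le Kt$ for
every rooted tree $T$ with $t$ edges.
\end{theorem}

\begin{proof}
For $j\ge0$, put
\begin{equation}\label{eq:Bj}
 B_j=40(j+1)(j+2),\qquad\text{so that}\qquad
 \sum_{j\ge0}\frac{40}{B_j}=1.
\end{equation}
Define $K_0=0$ and
$K_{j+1}=\mathrm e^{80/B_j}\bigl(K_j+22B_j^22^{-j}\bigr)$. This sequence
is increasing and is bounded by
\[
 K=22\,\mathrm e^2\sum_{j\ge0}B_j^22^{-j}<\infty.
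\]
Let $\cK_j$ be the class of rooted trees $T$ having a vertex $x$, not
necessarily the root, such that every component of $T-x$ has fewer than
$2^j$ vertices. Every rooted tree lies in some $\cK_j$. We prove by
induction on $j$ that $\lambda(T)\le K_j|E(T)|$ for all $T\in\cK_j$.
The class $\cK_0$ contains only the one-vertex tree.

Let $T\in\cK_{j+1}$ have $t$ edges, and let $x$ be a vertex as in the
definition. Let $C_1,\ldots,C_r$ be the components of $T-x$ with at
least $2^j$ vertices, and let $C_0$ be the tree obtained from $T$ by
deleting them. Then $r\le2^{-j}t$ and $C_0\in\cK_j$. Each $C_k$ with
$k\ge1$ also lies in $\cK_j$: it has fewer than $2^{j+1}$ vertices, and
deleting a centroid leaves components of at most half its order. Root
each of $C_0,\ldots,C_r$ at its vertex nearest to the root of $T$.

If $r=0$, then $T\in\cK_j$ and we are done. If $r\ge1$ and the root of
$T$ lies in $C_0$, then $T$ arises from these trees by one gluing as in
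Lemma~\ref{lem:glue}. Otherwise the root lies in, say, $C_1$. In that
case first glue $C_2,\ldots,C_r$ to $C_0$ at $x$, skipping this step if
$r=1$, and then glue the resulting tree to $C_1$ by a single edge. In
all cases we use at most two gluings and $r$ new edges in total.
Lemma~\ref{lem:glue} with $B=B_j$ and the induction hypothesis give
\[
 \lambda(T)
 \le\mathrm e^{80/B_j}\Bigl(\sum_{k=0}^r\lambda(C_k)+22B_j^2r\Bigr)
 \le\mathrm e^{80/B_j}\bigl(K_jt+22B_j^22^{-j}t\bigr)=K_{j+1}t.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:cube}]
Fix a cut colouring of $G$ and a rooted tree $T$ with $t$ edges. As
$m>Ktn\ge\lambda(T)n$, some edge of $G$ is below $\gamma_T(E(G))$. This
cutoff is therefore positive at some vertex, and so a good homomorphism
from $T$ to $G$ exists. By condition~(2) and Lemma~\ref{lem:unique}, it
is injective. This proves Theorem~\ref{thm:main}.

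The hypercube has $m/n=d/2$, so $f(Q_d)\ge t$ for every positive
integer $t<d/(2K)$. Hence
\[
 f(Q_d)\ge\max\Bigl\{1,\frac d{2K}-1\Bigr\}\ge\frac d{4K}.\qedhere
\]
\end{proof}

\subsection{Induced paths}

For Theorem~\ref{thm:induced}, we join the two halves by a walk from
Lemma~\ref{lem:rainbow} in place of a single edge.

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
Fix a cut colouring of $G$. Put
\[
 r_j=\lceil2\cdot2^{j/4}\rceil\le3\cdot2^{j/4},\qquad
 \ell_0=1,\qquad \ell_{j+1}=2\ell_j+r_j.
\]
Then $1\le2^{-j}\ell_j\le1+\frac32\sum_{i\ge0}2^{-3i/4}<8$, and
consequently $r_j\ge\ell_{j+1}^{1/4}$.

Let $\cW_j$ be the set of increasing walks of length $\ell_j$ in which
every subwalk of length $\ell$ has at least $\ell^{1/4}$ unique
colours, for every $\ell$. Let $\gamma_j(H)(v)$ be the latest time of
the first edge of a walk in $\cW_j$ that starts at $v$ and lies in $H$,
or $0$ if there is none. This rule is monotone. Its loss $\lambda_j$
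satisfies $\lambda_0\le1$. Define $\beta_j$ in the same way from the
increasing walks of length $r_j$ with distinct colours. By
Lemma~\ref{lem:rainbow}, its loss is at most $r_j^2$.

Given $H$, apply Lemma~\ref{lem:prefix} with $\alpha=\gamma=\gamma_j$,
$\beta=\beta_j$ and $B=B_j$, and put $\theta=\min\{\tau,\sigma,\rho\}$.
Suppose that $\theta(v)>0$. Choose $W\in\cW_j$ in $(H-P)[\sigma]$,
starting from $v$ at time $\rho(v)$. Its last edge is below $\sigma$,
so it can be continued by an increasing walk $M$ in $H_S[\tau]$ with
$r_j$ edges of distinct colours. The last edge of $M$ is below $\tau$,
so $M$ can be continued by a walk $W'\in\cW_j$ in $H-P$.

We claim that the increasing walk $WMW'$ lies in $\cW_{j+1}$. No colour
of $M$ occurs on $W$ or $W'$. A subwalk containing all of $M$ therefore
has at least $r_j\ge\ell_{j+1}^{1/4}$ unique colours. Any other subwalk
consists of $x\ge0$ edges of $M$ and $y\ge0$ consecutive edges of just
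one of $W,W'$. It has at least $x+y^{1/4}\ge(x+y)^{1/4}$ unique
colours. This proves the claim, and so $\gamma_{j+1}(H)\ge\theta$.
Thus
\[
 \lambda_{j+1}\le2\,\mathrm e^{40/B_j}\lambda_j+22B_j^2r_j^2.
\]
Dividing by $2^{j+1}$ and using~\eqref{eq:Bj}, we obtain
\[
 2^{-j}\lambda_j\le
 C:=\mathrm e\Bigl(1+99\sum_{i\ge0}B_i^22^{-i/2}\Bigr)<\infty.
\]

Let $K'=2C$, and choose $j$ with $t\le2^j<2t$. If $m>K'tn$, then
$m>\lambda_jn$, so $\cW_j$ is nonempty. By Lemma~\ref{lem:unique}, the
first $t$ edges of any of its members form a path with the stated
distances. Nonconsecutive vertices are at distance greater than $1$,
so the path is induced.
\end{proof}

\section{Further consequences and questions}

\subsection{Minimal Cayley graphs}

A generating set of a group is \emph{minimal} if no proper subset
generates the group. The hypercube is the Cayley graph of a minimal
generating set of $\mathbb Z_2^d$, and Theorem~\ref{thm:cube} extends
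to every finite group.

\begin{proposition}
If $G$ is the undirected Cayley graph of a finite group with respect to
a minimal generating set of size $d\ge1$, then
\[
 \frac d{6K}\le f(G)\le2d+1.
\]
\end{proposition}

\begin{proof}
Colour the edge $\{g,gs\}$ by the generator $s$. Minimality makes this
well defined. It also rules out a cycle using some colour $s$ exactly
once, since such a cycle would express $s$ in terms of the other
generators. Each colour class is a perfect matching or a spanning union
of disjoint cycles, so it contains a matching with at least $n/3$
edges, where $n$ is the order of the group. These matchings form a
subgraph with a cut colouring and at least $dn/3$ edges.
Theorem~\ref{thm:main} gives
$f(G)\ge\max\{1,d/(3K)-1\}\ge d/(6K)$. The upper bound follows from
$f(G)\le\chi'(G)$ and Vizing's theorem.
\end{proof}

\subsection{The constant for the hypercube}

Kulamarva~\cite[Corollary~19]{Kul} proved that
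$f(Q_{a+b})\le f(Q_a)+f(Q_b)$. By Fekete's lemma, $f(Q_d)/d$ tends to a
limit, which is at most $3/4$. Theorem~\ref{thm:cube} says that this
limit is positive. We have not optimized the constants, and the value
of $K$ above is about $10^8$. Determining the limit remains open.

\subsection{Beyond cut colourings}

In a cut colouring, opposite edges of every $4$-cycle have the same
colour. It follows that a graph with a cut colouring contains no
$K_{2,3}$. Our proof needs the colouring to keep the glued pieces
disjoint, and it does not decide whether this local sparseness alone is
enough.

\begin{question}
Is there a constant $c>0$ such that every $K_{2,3}$-free graph of
average degree $d$ has altitude at least $cd$?
\end{question}

\end{document}
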